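\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newenvironment{proo}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathbb O}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cw}[1]{\varpi^\vee_{#1}}
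\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ImO}{{\rm Im}\,\mathbb O}
\newcommand{\pt}{{\rm pt}}

\title{On the powers of $q$ in the quantum cohomology\\ of generalised Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highest power of the quantum parameter in a product of two Schubert classes for every rational homogeneous space of Picard number one. For exactly eight spaces it exceeds the degree needed to join two general points. We also obtain the sharp bound for any number of factors on all these spaces but sixteen. This includes all adjoint and coadjoint varieties and all isotropic Grassmannians.
\end{abstract}

\section{Introduction}

This paper is concerned with vanishing results in the small quantum cohomology ring of a complex rational homogeneous space $X=G/P$ of Picard number one. For $m\geq2$, we denote by $d_m(X)$ the largest integer $d$ such that $q^d$ occurs in some product $\sigma_{u_1}*\cdots*\sigma_{u_m}$ of Schubert classes. If $c_1$ is the index of $X$, the grading gives
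\begin{equation}\label{dim}
c_1\,d_m(X)\leq m\dim X.
\end{equation}
P.E. Chaput and N. Perrin proved that $d_2(X)\leq2$ when $X$ is adjoint or coadjoint \cite[Theorem 1]{CP}. We extend their theorem in two directions. We first remove the hypothesis on $X$. We write $\G$, $\G_\omega$ and $\G_Q$ for ordinary, symplectic and orthogonal Grassmannians, and number the simple roots as in \cite{Bo}.

\begin{theo}\label{two}
For classical groups, $d_2(X)$ is given by
$$\begin{array}{c|cccc}
X&\G(k,n)&\G_\omega(k,2n)&\G_Q(k,n),\ n\geq 2k+3&D_n/P_n\\ \hline
d_2(X)&\min(k,n-k)&k&2\lceil k/2\rceil&\lfloor n/2\rfloor
\end{array}$$
and for exceptional groups by
$$\begin{array}{c|cccccccc}
&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8\\ \hline
G_2&2&2\\
F_4&2&6&\mathbf5&2\\
E_6&2&2&\mathbf5&6&\mathbf5&2\\
E_7&2&5&6&\mathbf{12}&\mathbf9&4&3\\
E_8&4&8&\mathbf{14}&\mathbf{23}&\mathbf{18}&\mathbf{12}&6&2
\end{array}$$
\end{theo}

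Earlier work on two factors covers Grassmannians \cite{Yo,Po}, (co)minuscule spaces \cite{CMP} and, through kernels and spans of curves, isotropic Grassmannians \cite{BKT}. Together with \cite{CP}, this left sixteen varieties up to isomorphism:
\begin{equation}\label{sixteen}
F_4/P_2,\ F_4/P_3,\quad E_6/P_3,\ E_6/P_4,\quad E_7/P_2,\dots,E_7/P_6,\quad E_8/P_1,\dots,E_8/P_7.
\end{equation}
In the earlier cases, $d_2(X)$ is the least degree $d_X$ of a rational curve through two general points. By \cite{FW} this is the lowest power of $q$ in $\pt*\pt$, and C. B\"arligea \cite{Ba} showed that it bounds the \emph{lowest} power of $q$ in every product of two Schubert classes. It does not always bound the highest one: the bold entries are exactly those with $d_2(X)>d_X$. For $E_8/P_4$, for example, we have $d_X=14$.

We then allow any number of factors.

\begin{theo}\label{adj}
Let $m\geq2$.

(i) If $X$ is an adjoint variety other than a projective space, then
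$d_m(X)=2m-\max(2,\lceil m/c_1\rceil)$.

(ii) We have $d_m(F_4/P_4)=\lfloor15m/11\rfloor$ for $m\neq11$, and $d_{11}(F_4/P_4)=14$.
\end{theo}

In type $A_n$ the adjoint variety has Picard number two, and (i) holds for the total degree, with $c_1=n$. The remaining adjoint and coadjoint varieties are isotropic Grassmannians, for which we find all the degrees that occur.

\begin{theo}\label{iso}
Let $X=\G_\omega(k,2k+N)$ with $N\geq2$ and $\epsilon=1$, or $X=\G_Q(k,2k+N)$ with $N\geq3$ and $\epsilon=-1$. Let $m\geq2$ and $d\geq1$, and write $d=(a-1)k+\kappa$ with $1\leq\kappa\leq k$. Then $q^d$ occurs in a product of $m$ Schubert classes if and only if the following conditions hold:

(a) $2(N+k+\epsilon)d\leq mk(2N+k+\epsilon)$;

(b) $(\kappa+\epsilon)(2a-m)\leq2N(m-a)$;

(c) $d\leq\lfloor m/2\rfloor(k+N)+\epsilon'$, where $\epsilon'=1$ if $\epsilon=-1$ and $m$ is odd, and $\epsilon'=0$ otherwise;

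(d) $a<m$ if $\epsilon=-1$ and $d$ is odd.
\end{theo}

Since the cominuscule case is immediate (Subsection \ref{comin}), $d_m(X)$ is thus known for all $m$ outside the list (\ref{sixteen}). For these sixteen varieties and $m\geq3$, the question remains open.

The vanishing in \cite{CP} comes from the fact that a cubic through three points always moves. In Section \ref{crit} we use the infinitesimal form of this idea, which reduces the problem to the splitting of the tangent bundle on a general rational curve (see \cite{CLV} for a survey of such splittings). Theorems \ref{adj}, \ref{iso} and \ref{two} are proved in Sections \ref{s-adj}, \ref{s-iso} and \ref{s-exc}. No computer calculation is used.

\tableofcontents

\section{Maximal degree and rational curves}\label{crit}

Let $G$ be simple and simply connected, with $T\subset B\subset P$ as usual. Let $L$ be the Levi subgroup of $P$ and $\fn$ the nilradical of its Lie algebra $\fp$. We fix $m\geq2$ and set
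$$M=m+1.$$
For a vector bundle $\cV$ on $\pu$ we have $\chi(\cV(-M))=\deg\cV-m\,{\rm rk}\,\cV$, and $H^0(\cV(-M))=0$ if and only if all summands of $\cV$ have degree at most $m$. We call $\cV$ \emph{balanced} if these degrees differ by at most one. We say that an effective degree $d$ \emph{occurs} if $q^d$ occurs in a product of $m$ Schubert classes.

\subsection{A criterion}

A principal $P$-bundle $E$ on $\pu$ has a degree in $\pi_1(P)=H_2(X,\mathbb Z)$. We set $\cT=E(\fg/\fp)$, so that $\cT^*=E(\fn)$. The stack of $P$-bundles of degree $d$ is smooth and irreducible, so we may speak of a general one.

\begin{prop}\label{criterion}
The degree $d$ occurs if and only if $H^0(\cT(-M))=0$ for one, or equivalently for a general, $P$-bundle of degree $d$.
\end{prop}

\begin{proo}
Let $F$ be a general fibre of $\overline M_{0,M}(X,d)\to\overline M_{0,M}$. It contains the smooth irreducible variety of degree $d$ morphisms $f:\pu\to X$ as a dense open subset \cite{Th}. By the splitting axiom, the coefficients of $q^d$ in the $m$-fold products are the K\"unneth components of $ev_*[F]\in H_*(X^M)$, see \cite[Section 2.1]{BP}. Thus $d$ occurs if and only if $ev$ is generically finite onto its image. The kernel of its differential at $f$ is $H^0(f^*T_X(-M))$.

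Finally, the pull-backs of $G\to X$ are the $P$-bundles inducing the trivial $G$-bundle, and they form a non-empty open substack. We conclude by semicontinuity.
\end{proo}

\subsection{General principal bundles}

For $\lambda$ in the coroot lattice, let $E_\lambda$ be the $T$-bundle with $E_\lambda(\fg_{-\alpha})=\cO(\langle\alpha,\lambda\rangle)$ for all roots $\alpha$. If $P=P_i$, the degree of the induced $P$-bundle is the coefficient of $\alpha_i^\vee$ in $\lambda$; we call it the degree of $\lambda$. The $P$-bundles with the same Levi quotient as $E_\lambda$ are obtained by multiplying its transition function by $\exp\xi$, where $\xi$ runs over the standard \v Cech representatives of $H^1(E_\lambda(\fn))$. In particular they have a $B$-reduction with associated $T$-bundle $E_\lambda$.

We call $\lambda$ \emph{rigid} if $|\langle\beta,\lambda\rangle|\leq1$ for all roots $\beta$ of $L$. The $L$-bundle induced by $E_\lambda$ then has no deformations, so it is the Levi quotient of a general $P$-bundle of that degree. This description is the one underlying the Peterson--Woodward comparison formula \cite{Wo}.

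\subsection{Cominuscule case}\label{comin}

If $X$ is cominuscule, $\cT$ only depends on the Levi quotient. Hence the degree of a rigid $\lambda$ occurs if and only if $\langle\alpha,\lambda\rangle\leq m$ for all roots $\alpha$ of $\fn$. For $\G(k,n)$ this reads $\lceil d/k\rceil+\lceil d/(n-k)\rceil\leq m$. In the other cases it gives:
$$\begin{array}{c|ccccc}
X&\textrm{quadric}&\G_\omega(n,2n)&D_n/P_n&E_6/P_1&E_7/P_7\\ \hline
d_m(X)&2\lfloor m/2\rfloor&n\lfloor m/2\rfloor&\lfloor((n-2)\lfloor m/2\rfloor+m)/2\rfloor&2\lfloor2m/3\rfloor&3\lfloor m/2\rfloor
\end{array}$$

\section{Adjoint and coadjoint varieties}\label{s-adj}

For the varieties of Theorem \ref{adj}, $\fn$ is two-step nilpotent. Thus there is an exact sequence
$$0\to\cD\to\cT\to\cB\to0,\qquad \cD^*=E(\fn/[\fn,\fn]),\quad\cB^*=E([\fn,\fn]).$$
Its class is the image of an arbitrary element $\xi\in H^1(\cD^*)$ under the map $\cD^*\to\Hom(\cB,\cD)$ given by the bracket. We shall take for $\xi$ a sum of simple polar parts $s_p\in\cD^*_p$ at $r$ distinct points $p$. The connecting map
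$$\partial:H^0(\cB(-M))\to H^1(\cD(-M))$$
then sends $\varphi$ to the class of the polar parts $\varphi(p)\cdot s_p$.

\subsection{Adjoint case}

We prove Theorem \ref{adj}(i). Here $\cB$ is a line bundle and $\cD^*\simeq\Hom(\cB,\cD)$. Write $\cD=\bigoplus\cO(a_i)$ for a general $E$. We claim that $d$ occurs if and only if all $a_i\leq m$ and $c_1d\leq m\dim X$.

These conditions are clearly necessary. If they hold, take $m-a_i$ points with polar parts in the $i$-th summand, for each $i$. These polar parts form a basis of $H^1(\cD(-M))$, so $\ker\partial$ consists of the sections vanishing at all the points. Since $\chi(\cT(-M))\leq0$, there are at least $h^0(\cB(-M))$ points, and the claim follows.

As $\dim X=2c_1-1$, the second condition reads $d\leq2m-\lceil m/c_1\rceil$. It remains to see that the first one holds for $d\leq2m-2$ and fails for $d=2m-1$.

Outside type $A$, let $\Theta$ be the highest root and $\alpha$ the simple root defining $P$, which is long. A rigid element of degree $d$ is $\frac d2\Theta^\vee$ or $\alpha^\vee+\frac{d-1}2\Theta^\vee$. Thus $\max a_i$ is $d/2$ for $d$ even and $(d+3)/2$ for $d$ odd, as required.

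In type $A$ and bidegree $(d',d'')$, we have $\cD=\cW(d')\oplus\cW^*(d'')$ with $\cW$ balanced of degree $d'-d''$. We get the same values of $\max a_i$ when $|d'-d''|\leq1$. If $d'+d''=2m-1$ and, say, $d'>d''$, then $\cW(d')$ has slope greater than $m$. \hfill$\square$

\subsection{The coadjoint variety in type $F_4$}

We prove Theorem \ref{adj}(ii). We have $\dim X=15$ and $c_1=11$. The bundles $\cD$ and $\cB$ come from the spin and vector representations of $Spin_7$, and $\varphi\cdot s$ is Clifford multiplication. For general $s$, the map $\varphi\mapsto\varphi\cdot s$ is injective with image the hyperplane $s^\perp$. Dually, $[s,\,\cdot\,]:\cD_p^*\to\cB_p^*$ has kernel $\C s$.

A rigid element of degree $d$ is $\frac d2\cw4$ or $\cw1+\frac{d-1}2\cw4$. This gives
$$\begin{array}{lll}
\cD=\cO(\frac d2)^8,&\cB=\cO(d)^7&\textrm{for $d$ even,}\\[1mm]
\cD=\cO(\frac{d+1}2)^4\oplus\cO(\frac{d-1}2)^4,&\cB=\cO(d+1)\oplus\cO(d)^5\oplus\cO(d-1)&\textrm{for $d$ odd.}
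\end{array}$$

Let $d$ be the value stated in the theorem, and take $r=d-m$ general pairs $(p,s_p)$. Since $11d\leq15m$, we have $h^0(\cD(r-M))=\max(0,12d-16m)\leq r$. So no non-zero section of $\cD(-M)(\sum p)$ has all its polar parts in the hyperplanes $s_p^\perp$. It follows that $H^0(\cD(-M))=0$ and that $\ker\partial$ consists of the sections vanishing at all the points $p$. Hence $H^0(\cT(-M))\simeq H^0(\cB(-d-1))$, which settles the case where $d$ is even.

If $d$ is odd, then $r\geq1$ and $\ker\partial$ is spanned by a section $\varphi_0$ lying in the summand $\cO(d+1)$. Multiplication by this summand has kernel $\cD'=\cO(\frac{1-d}2)^4\subset\cD^*$. It suffices to find $\psi\in H^0(\cD^*(m-1))$ which is orthogonal to the image of $\partial$ and does not lie in $\cD'(m-1)$. Indeed, we then have $\langle\psi(p'),\varphi_0(p')\cdot s'\rangle\neq0$ for some $(p',s')$, and adding a small multiple of this polar part to $\xi$ makes $\partial$ injective.

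Suppose that $11d<15m$. The sections $\psi$ with $\psi(p)\in\C s_p$ for all $p$ are orthogonal to the image of $\partial$. They form a space of dimension at least $8m-4d-7r=15m-11d>0$. If they all lie in $\cD'(m-1)$, they vanish at the points $p$, so $H^0(\cD'(m-1-r))\neq0$. Then $H^1(\cD^*(m-1-r))=0$ and there is a section with $\psi(p)=s_p$ for all $p$, a contradiction.

Suppose that $(m,d)=(11j,15j)$ with $j\geq3$ odd, so that $r=4j$. The source and target of $\partial$ have the same dimension, so some $\psi\neq0$ is orthogonal to its image. The evaluation $H^0(\cB(-M))\to\bigoplus_p\cB_p$ has a one-dimensional cokernel, and becomes onto if any point is omitted. Hence $([s_p,\psi(p)])_p$ is a multiple of a vector $(w_p)_p$ which does not depend on the $s_p$ and has no zero component.

Assume that $\psi$ lies in $\cD'(m-1)=\cO(\frac{7j-1}2)^4$. As $\frac{7j-1}2\leq r-2$, it is determined by the brackets $[s_p,\psi(p)]$ at the first $r-1$ points. The multiple is thus non-zero, and we normalise it to $1$. Then $\psi$ does not depend on the last spinor $s_p$, and the last equation $[s_p,\psi(p)]=w_p$ fails for general $s_p$. This contradiction shows that $d$ occurs.

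By (\ref{dim}), it only remains to exclude $(m,d)=(11,15)$. The variety $X$ is a hyperplane section of $X'=E_6/P_1$, so a curve $f$ of degree $15$ gives an exact sequence $0\to f^*T_X\to f^*T_{X'}\to\cO(15)\to0$. For $X'$, the element $12\cw1-\cw2$ is rigid of degree $15$ and takes the value $10$ on the highest root. By semicontinuity $H^1(f^*T_{X'}(-12))\neq0$, and therefore $H^1(f^*T_X(-12))\neq0$. Since $\chi(f^*T_X(-12))=0$, this bundle has a non-zero section. \hfill$\square$

\section{Isotropic Grassmannians}\label{s-iso}

In this section we prove Theorem \ref{iso}.

\subsection{The tangent bundle}

We set $u=k+N$, and $\Phi=S^2$ if $\epsilon=1$, $\Phi=\wedge^2$ if $\epsilon=-1$. A general curve of degree $d$ is given by an isotropic subbundle $\cS\subset\cO^{2k+N}$. With $\cW=\cS^\perp/\cS$, $\cA=\cO^{2k+N}/\cS$ and $\cB=\cS^*$, we have $\cT=\Phi(\cA)/\Phi(\cW)$ and exact sequences
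$$0\to\cW\to\cA\to\cB\to0,\qquad0\to\cW\otimes\cB\to\cT\to\Phi(\cB)\to0.$$
The Levi quotient is rigid, so $\cB=\cO(a)^\kappa\oplus\cO(a-1)^{k-\kappa}$. Likewise $\cW$ is trivial, unless $\epsilon=-1$ and $d$ is odd, in which case $\cW=\cO(1)\oplus\cO^{N-2}\oplus\cO(-1)$. The class of $\cA$ is a general point of $Y={\rm Ext}^1(\cB,\cW)$.

Since $H^1({\rm End}\,\cB)=0$ and $H^1(\Hom(\cW,\cA))=0$, the Kodaira--Spencer map $Y\to H^1({\rm End}\,\cA)$ is onto. Thus $\cA$ is balanced, and (c) says that the summands of $\Phi(\cA)$ have degree at most $m$.

A subbundle $\cB'\subset\cB$ of rank $j$ and degree $e$, with inverse image $\cA'\subset\cA$, defines a subbundle $\cT(\cB')=\Phi(\cA')/\Phi(\cW)$ of $\cT$. We set
\begin{align*}
\chi(j,e)&=\chi(\cT(\cB')(-M))=(N+j+\epsilon)e-\tfrac12mj(2N+j+\epsilon),\\
\gamma(j,e)&=\chi(\Hom(\cB',\cB/\cB'))+\chi(j,e)=jd-ke+j(k-j)+\chi(j,e).
\end{align*}

\begin{lemm}
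If $d$ occurs, then (a)--(d) hold.
\end{lemm}

\begin{proo}
Conditions (a) and (b) are $\chi(k,d)\leq0$ and $\chi(\kappa,a\kappa)\leq0$. Condition (c) holds because $H^0(\Phi(\cA)(-M))$ injects in $H^0(\cT(-M))$. Condition (d) comes from the subbundle $\cW\otimes\cB$.
\end{proo}

From now on we assume that (a)--(d) hold and that $H^0(\cT(-M))\neq0$ for all points of $Y$, and we look for a contradiction. By (b) we have $a\leq m$. Together with (d), this gives $H^0(\cW\otimes\cB(-M))=0$.

\subsection{Dimension argument}

The next lemma adapts A. Schofield's computation of morphisms between general representations of a quiver \cite{Sc}.

\begin{lemm}\label{count}
There is a subbundle $\cB_2\subset\cB$ of rank $j\geq1$ and degree $e$, with $j\geq2$ if $\epsilon=-1$, such that $\cB_2^*(M)$ injects in a general $\cA$ and such that either $\gamma(j,e)>0$ or
\begin{equation}\label{limit}
\gamma(j,e)=0,\qquad\epsilon=-1,\qquad d\textrm{ is odd},\qquad2e=jM+m-1.
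\end{equation}
\end{lemm}

\begin{proo}
A non-zero section of $\cT(-M)$ is a map $\varphi:\cB^*(M)\to\cA$ whose projection $\bar\varphi:\cB^*(M)\to\cB$ is symmetric or skew-symmetric. We have just seen that $\bar\varphi\neq0$. Define subbundles $\cB_1\subset\cB_2\subset\cB$ by $\cB_1^\perp(M)=\ker\bar\varphi$ and $\cB_2^\perp(M)=\ker\varphi$. Let $r$ and $e_1$ be the rank and degree of $\cB_1$, and let $s$ be the rank of $\cC=\cB_2/\cB_1$. Then $\varphi$ induces injections
$$\cB_2^*(M)\to\cA,\qquad\cB_1^*(M)\to\cB_1,\qquad\cC^*(M)\to\cW.$$
Hence $2e_1\geq rM$, the summands of $\cC$ have degree at least $m$, and $r\geq2$ if $\epsilon=-1$. Moreover $\varphi$ is a section of $\cV(-M)$, where $\cV\subset\cT(\cB_2)$ is the inverse image of $\Phi(\cB_1)$.

The triple $(\cB_1,\cB_2,\varphi)$ is thus a section of a smooth fibration over $\pu$, namely a vector bundle over a flag bundle of $\cB$. Its normal bundle $\cN$ has a filtration with quotients $\cV(-M)$, $\Hom(\cB_1,\cC)$ and $\Hom(\cB_2,\cB/\cB_2)$. Since $\cT(\cB_2)/\cV$ has a filtration with quotients $\cB_1\otimes\cC$ and $\Phi(\cC)$, we get
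$$\chi(\cN)=\gamma(j,e)-s(2e_1-rM)-\chi(\Phi(\cC)(-M)).$$

As $\cA$ varies, these triples form countably many families, so one of them dominates $Y$. We take a general triple in this family. The Lie algebra bundle $\fa=\Hom(\cB,\cA)\subset{\rm End}\,\cA$ acts on the fibration, which gives a map $\fa\to\cN$. By generic smoothness, the triple follows every first order deformation in $Y$, so the obstruction map $Y\to H^1(\fa)\to H^1(\cN)$ vanishes. As $Y\to H^1(\fa)$ is onto, $H^1(\cN)$ is isomorphic to the $H^1$ of the cokernel of $\fa\to\cN$.

Now $\fa$ acts transitively on flags in $\cB$. Since $\bar\varphi$ is generically non-degenerate on $\cB_1^*$, the image of the stabiliser of the flag generically contains $\cT(\cB_1)(-M)$. Modulo torsion, the cokernel is therefore a quotient of $(\cV/\cT(\cB_1))(-M)=\cW\otimes\cC(-M)$. It follows that
$$h^1(\cN)\leq h^0(\cW^*\otimes\cC^*(M-2))\leq h^0(\cW^*\otimes\cW(-2))\leq1.$$
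Moreover, $h^1(\cN)=1$ forces $\cW$ to be non-trivial and $\cC$ to have a summand $\cO(m)$.

On the other hand $h^0(\cN)\geq1$, because of $\varphi$, and $\chi(\Phi(\cC)(-M))\geq m\,{\rm rk}\,\Phi(\cC)$. If $\gamma(j,e)\leq0$, we must therefore have $\gamma(j,e)=0$, $h^1(\cN)=1$, $\cC=\cO(m)$ and $2e_1=rM$. This gives (\ref{limit}).
\end{proo}

\subsection{Numerical estimates}

We keep $j$ and $e$ as in Lemma \ref{count}, and set $\delta=2a-m$ and $\nu=\frac12mu-d$. By (c), the subsheaf $\cB_2^*(M)$ of $\cA$ has degree at most $jm/2$. Together with $\cB_2\subset\cB$, this gives
\begin{equation}\label{range}
e^-:=\tfrac12j(m+2)\ \leq\ e\ \leq\ e^+(j):=aj-\max(0,j-\kappa).
\end{equation}
In particular $\delta\geq2$, and $\delta\geq3$ if $j>\kappa$. The function $\gamma(j,\cdot)$ is affine with slope $N+j+\epsilon-k$. The next two lemmas show that $\gamma(j,e)\leq0$, whatever the sign of this slope.

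\begin{lemm}\label{plus}
Let $g(j)=\gamma(j,e^+(j))$. Then $g(j)\leq0$. If $g(j)=0$ and $j<k$, then (b) is an equality. If $g(j)=0$ and $j<\kappa$, then moreover $\delta=2$.
\end{lemm}

\begin{proo}
Conditions (a) and (b) say that $g(k)\leq0$ and $g(\kappa)\leq0$. For $j\leq\kappa$ the lemma follows from
$$g(j)/j=g(\kappa)/\kappa-\tfrac12(\kappa-j)(\delta-2).$$
For $i\geq0$ we have
$$g(\kappa+i)=g(\kappa)+i\left[k+(\delta-2)(\kappa+\tfrac\epsilon2)-N(m-a+1)+\tfrac i2(\delta-4)\right].$$
If $\delta\geq4$, then $g$ is convex on $[\kappa,k]$ and we are done. If $\delta=3$, then $m=2a-3$ and (c) reads $k+\kappa-N(a-2)\leq(1-\epsilon)/2$. The bracket is then at most $(1-i)/2$, so $g(j)\leq g(\kappa)$.
\end{proo}

\begin{lemm}\label{minus}
If $k\geq N+j+\epsilon$, then $\gamma(j,e^-)\leq0$. If equality holds and $\epsilon=-1$, then $m$ is even and $\nu=N-1$.
\end{lemm}

\begin{proo}
One computes $\gamma(j,e^-)=j(N+\epsilon-\nu)$. If $m$ is odd, (c) gives $\nu\geq\frac u2-\epsilon'$, while $u\geq2N+j+\epsilon$. Thus $\nu\geq N+1$ if $\epsilon=1$, and $\nu\geq N-\frac12$ if $\epsilon=-1$.

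Let now $m=2b$, so that $\nu$ is a non-negative integer and $d=bk+bN-\nu$. If $a=b+1$, then $\kappa=bN-\nu$ and (b) reads $\nu\geq N+\epsilon$. Otherwise $a>b+1$ and $k<bN-\nu$. If $y=N+\epsilon-\nu$ were positive, we would have $u+\epsilon\leq bN+y-1$ and $\nu\leq N$. This would give
$$(u+\epsilon)\nu\leq bN\nu+(y-1)N<bN(\nu+y)=bN(N+\epsilon).$$
But (a) is equivalent to $(u+\epsilon)\nu\geq bN(N+\epsilon)$.
\end{proo}

\subsection{Odd degrees in the orthogonal case}

We are left with the case (\ref{limit}). By (\ref{range}) we then have $2\leq j\leq m-1$.

\begin{lemm}
We have $m=2b$ with $b\geq2$, and $\nu=N-1$.
\end{lemm}

\begin{proo}
By Lemma \ref{minus} we may assume that $\gamma(j,\cdot)$ has positive slope. Then $e=e^+(j)$ and $g(j)=0$. By (\ref{limit}) we have $2\chi(j,e)=(j-1)(j-(m-1)(N-1))<0$, so $j<k$. Lemma \ref{plus} gives
$$(\kappa-1)\delta=N(m-\delta).$$
If $j\geq\kappa$, then $m-1=2e-jM=\kappa(\delta-1)+(j-\kappa)(\delta-3)\geq\kappa(\delta-1)$. Thus $(\kappa-1)\delta\geq3(\kappa-1)(\delta-1)$, which forces $\kappa=1$ and $m=\delta=a$. This contradicts (d).

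Hence $j<\kappa$ and $\delta=2$. Then $m=2b$, $a=b+1$, $\kappa=N(b-1)+1$ and $\nu=bN-\kappa=N-1$.
\end{proo}

To finish, we construct an extension with these invariants and $H^0(\cT(-M))=0$. Since $\cW^*(b-1)$ is globally generated, there is a subbundle $\cU_1=\cO(1-b)^{N-1}\subset\cW^*$. Its quotient is $\cR=\cO((N-1)(b-1))$. Condition (a) reads $k+1\geq N(b-1)+2=h^0(\cR(b))$. As $H^1(\cU_1(b))=0$, we can choose a map $\cO(-b)^{k+1}\to\cW^*$ inducing a surjection $\C^{k+1}\to H^0(\cR(b))$.

Then $\cU=\cU_1\oplus\cO(-b)^{k+1}$ surjects onto $\cW^*$. We set $\cA=\cU^*$, which has rank $u$ and degree $d$. The exact sequence $0\to\wedge^2\cU_1\to\wedge^2\cW^*\to\cU_1\otimes\cR\to0$ shows that
$$H^0((\wedge^2\cU)(m-1))\to H^0((\wedge^2\cW^*)(m-1))$$
is onto. Since $H^1((\wedge^2\cU)(m-1))=0$, we get $H^1(\cT^*(m-1))=0$, that is $H^0(\cT(-M))=0$.

The quotient $\cA/\cW$ deforms to the balanced bundle $\cB$, and the extension class deforms with it. The vanishing thus holds at some point of $Y$. This contradiction proves Theorem \ref{iso}. \hfill$\square$

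\section{Products of two classes for exceptional groups}\label{s-exc}

We now set $m=2$. The previous sections give all the entries of Theorem \ref{two} outside the list (\ref{sixteen}).

\subsection{Upper bounds}

By \cite[Corollary 7.12]{Ba}, the lowest power of $q$ in $\pt*\pt$ is $d_X=\sum_\beta\langle\varpi_i,\beta^\vee\rangle$, where $X=G/P_i$ and $\beta$ runs over Kostant's cascade of orthogonal roots. Thus $d_X\leq d_2(X)\leq D$, where $D=\lfloor2\dim X/c_1\rfloor$. These numbers are listed below. The last column gives rigid elements of some degrees, where $\rho_i=\cw i+\alpha_i^\vee$.
$$\begin{array}{c|cccc|l}
X&\dim X&c_1&d_X&D&\textrm{degree: rigid element}\\ \hline
F_4/P_2&20&5&6&8&7:\rho_2,\quad8:2\cw2-\cw4\\
F_4/P_3&20&7&4&5\\
E_6/P_3&25&9&4&5\\
E_6/P_4&29&7&6&8&7:\rho_4,\quad8:2\cw4-\cw1-\cw6\\
E_7/P_2&42&14&5&6&6:3\cw2-\cw5\\
E_7/P_3&47&11&6&8&7:\rho_3,\quad8:2\cw3-\cw6\\
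E_7/P_4&53&8&8&13&13:\rho_4\\
E_7/P_5&50&10&7&10\\
E_7/P_6&42&13&4&6&5:\rho_6,\quad6:2\cw6-\cw1\\
E_8/P_1&78&23&4&6&5:\rho_1,\quad6:2\cw1-\cw8\\
E_8/P_2&92&17&8&10&9:\rho_2,\quad10:2\cw2-\cw7\\
E_8/P_3&98&13&10&15&15:\rho_3\\
E_8/P_4&106&9&14&23\\
E_8/P_5&104&11&12&18\\
E_8/P_6&97&14&8&13&13:\rho_6\\
E_8/P_7&83&19&6&8&7:\rho_7,\quad8:2\cw7-\cw1
\end{array}$$

\begin{lemm}
The degrees in the last column do not occur.
\end{lemm}

\begin{proo}
Let $\lambda$ be the listed element and $I$ a set of simple roots. The root spaces $\fg_{-\alpha}$, with $\alpha$ a root of $\fn$ supported on $I$, span a $B$-submodule of $\fg/\fp$. For a general $E$, it defines a subbundle of $\cT$ filtered by the line bundles $\cO(\langle\alpha,\lambda\rangle)$. It suffices to make its slope greater than $2$.

If $\langle\alpha_i,\lambda\rangle=3$, take $I=\{\alpha_i\}$. Otherwise take for $I$ the connected component of $\alpha_i$ among the simple roots on which $\lambda$ is non-negative. It has type $B_3$, $D_4$, $D_5$, $D_6$, $E_7$, $E_6$ and $D_7$ respectively. Each line bundle has degree at least $2$, and the highest root of $I$ gives $\cO(4)$.
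\end{proo}

It remains to prove that the bold entries of Theorem \ref{two} occur, and that $10$ does not occur for $E_7/P_5$.

\subsection{Reduction to linear algebra}

Let $\lambda$ have degree $d$, let $\fg=\bigoplus\fg_j$ be the grading it defines, and put $\fn_j=\fn\cap\fg_j$. We assume that $\fg_j\subset\fn$ for $j\geq2$ and that $\fg_j=0$ for $j\geq6$. We identify $\fg_j^*$ with $\fg_{-j}$. For $e\in\fg_2$, we also write $e$ for ${\rm ad}\,e$.

\begin{lemm}\label{four}
Assume that $\fg_5=0$. If the map
$$\fn_1\to\fg_3\oplus\fg_4^{\oplus2},\qquad\psi\mapsto([e,\psi],[x_1,\psi],[x_2,\psi])$$
is onto for some $e\in\fg_2$ and $x_1,x_2\in\fg_3$, then $d$ occurs. The converse holds if $\lambda$ is rigid and $\fn=\fn_{\geq1}$.
\end{lemm}

\begin{proo}
By Proposition \ref{criterion} and Serre duality, we need $H^1(E(\fn)(1))=0$. Let $E$ be defined by $\xi\in\bigoplus_{j\geq2}\fg_j\otimes H^1(\cO(-j))$, with first components $e$ and $(x_1,x_2)$. Then $H^1(E(\fg_{\geq2})(1))=\fg_3\oplus\fg_4^{\oplus2}$, and the above map is the connecting map of
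$$0\to E(\fg_{\geq2})(1)\to E(\fn_{\geq1})(1)\to\fn_1\otimes\cO\to0.$$
Its cokernel is $H^1(E(\fn_{\geq1})(1))$, which surjects onto $H^1(E(\fn)(1))$.
\end{proo}

\begin{lemm}\label{five}
Let $e\in\fg_2$ satisfy $e\fn_1=\fg_3$, $e\fg_2=\fg_4$ and $e\fg_3=\fg_5$. Set
$$K=\ker e\cap\fn_1,\qquad C_4=(e^2\fn_0)^\perp\subset\fg_{-4},\qquad C_5=(e^3\fn_{-1})^\perp\subset\fg_{-5}.$$
Assume that for all subspaces $A_4\subset C_4$ and $A_5\subset C_5$ of dimensions $a_4\leq2$ and $a_5\leq3$, the centraliser of $A_4+A_5$ in $K$ has codimension at least
\begin{equation}\label{codim}
a_4(\dim C_4+2-a_4)+a_5(\dim C_5+3-a_5).
\end{equation}
Then $d$ occurs.
\end{lemm}

\begin{proo}
Let $E$ be defined by $\xi=e$. The graded $\C[e]$-module $\fn$ is a direct sum of strings, which start in degree at most $2$ by hypothesis. The non-split extension of $\cO$ by $\cO(-2)$ is $\cO(-1)^2$. Taking symmetric powers, we see that a string in degrees $j,j+2,\dots,j+2l$ contributes $\cO(-j-l)^{l+1}$ to $E(\fn)$.

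Only the strings $(2,4)$ and $(1,3,5)$ contribute to $H^1(E(\fn)(1))$. For these, the inclusion of the last term is an isomorphism on $H^1$. Thus
$$H^1(E(\fn)(1))=C_4^*\otimes H^1(\cO(-3))\ \oplus\ C_5^*\otimes H^1(\cO(-4)),$$
and we have $K\subset H^0(E(\fn)(1))$.

Let $x\in\fg_3\otimes H^1(\cO(-3))$ and $y\in\fg_4\otimes H^1(\cO(-4))$, and deform $E$ in the direction of a lift of $(x,y)$ to $H^1(E(\fg_{\geq3}))$. The cup product $H^0\to H^1$ with this class is given on $K$ by $\psi\mapsto([x,\psi],[y,\psi])$. If it is onto, then $H^1$ vanishes for the nearby deformed bundles.

Consider a non-zero linear form on $H^1$, whose components span $A_4$ and $A_5$. The pairs $(x,y)$ for which it kills the image of $K$ form a linear subspace, whose codimension is that of the centraliser of $A_4+A_5$ in $K$. The forms with given $(a_4,a_5)$ make up a cone of dimension (\ref{codim}). Counting them up to scalars, we see that a general $(x,y)$ lies in none of these subspaces.
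\end{proo}

\subsection{Types $F_4$ and $E_6$}

\begin{prop}
The degree $5$ occurs for $F_4/P_3$ and for $E_6/P_3$.
\end{prop}

\begin{proo}
For $F_4$, take $\lambda=\cw1+\cw4$ and $e=e_{0122}+e_{1111}$, where roots are written in the basis of simple roots. Then $e$ maps the root spaces $0011$, $0111$, $1110$, $1120$, $1220$ of $\fn_1$ onto the root spaces $1122$, $1222$, $1232$, $1242$, $1342$, which span $\fg_3$. Moreover $e^2$ maps the root space $0120$ of $\fn_0$ onto $\fg_4=\fg_{2342}$. Lemma \ref{five} applies with $C_4=C_5=0$.

For $E_6$, take $\lambda=\cw1+\cw3$. With $V=\C^5$ we have $\fn_1\simeq\fg_2\simeq\wedge^2V$, $\fg_3=\wedge^4V$ and $\fg_4=0$. If $e$ has rank $4$, then $e\wedge(\wedge^2V)=\wedge^4V$ and Lemma \ref{four} applies.
\end{proo}

\subsection{Type $E_7$}

In what follows, $(\varepsilon_1,\varepsilon_2)$ is a basis of $\C^2$.

\begin{prop}
The degree $12$ occurs for $E_7/P_4$. For $E_7/P_5$, the degree $9$ occurs and the degree $10$ does not.
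\end{prop}

\begin{proo}
The element $\lambda=\cw4$ has degree $12$ for $P_4$ and $9$ for $P_5$. With $U=\C^3$ and $V=\C^4$ we have
$$\fg_1=\C^2\otimes U\otimes V,\quad\fg_2=U^*\otimes\wedge^2V,\quad\fg_3=\C^2\otimes\wedge^3V,\quad\fg_4=U.$$
In both cases $\fn_1\supset\C^2\otimes U\otimes\langle v_1,v_2,v_3\rangle$ for a basis $(v_i)$ of $V$. Take $x_i=\varepsilon_i\otimes v_1\wedge v_2\wedge v_4$. These elements map $\fn_1$ onto $\fg_4^{\oplus2}$ and kill $\C^2\otimes U\otimes\langle v_1,v_2\rangle$. The element $e=(v_3\wedge v_4,\ v_1\wedge v_3+v_2\wedge v_4,\ 0)$ maps this last subspace onto $\fg_3$. Thus Lemma \ref{four} applies.

For $P_5$, the element $\lambda=\cw5+\cw7$ is rigid of degree $10$, and $\fn=\fn_{\geq1}$. With $V=\C^5$ we have
$$\fn_1=\wedge^2V\otimes\C^2,\quad\fg_2=\wedge^2V\oplus V^*,\quad\fg_3=V^*\otimes\C^2=\wedge^4V\otimes\C^2,\quad\fg_4=V.$$
The summand $V^*$ of $\fg_2$ commutes with $\fn_1$. The other component $\omega$ of a general $e$ has rank $4$, so it lies in $\wedge^2V'$ for a hyperplane $V'$. The kernel of the wedge product with $\omega$ on $\wedge^2V$ is contained in $\wedge^2V'$. Thus $[e,\psi]=0$ implies $[x_i,\psi]\in V'$, and the map of Lemma \ref{four} is never onto.
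\end{proo}

\subsection{Type $E_8$}

\begin{prop}
The degree $12$ occurs for $E_8/P_6$, and the degree $14$ occurs for $E_8/P_3$.
\end{prop}

\begin{proo}
We use Lemma \ref{four} with $\lambda=\cw i$, so that $\fn_1=\fg_1$.

For $P_6$, let $S$ be a half-spin representation of $Spin_{10}$ and $U=\C^3$. Then
$$\fg_1=S\otimes U,\quad\fg_2=\C^{10}\otimes U^*,\quad\fg_3=S^*,\quad\fg_4=U.$$
General $x_1,x_2$ map $\fg_1$ onto $\fg_4^{\oplus2}$ with kernel $S'\otimes U$, where $S'\subset S$ is general of codimension $2$. Take $e=(v_1,v_2,0)$ with $v_1,v_2$ isotropic and not orthogonal. Multiplication by $v_i$ has an $8$-dimensional kernel, so $v_1S'+v_2S'=v_1S+v_2S=S^*$.

For $P_3$, with $V=\C^7$, we have
$$\fg_1=\C^2\otimes\wedge^2V,\quad\fg_2=\wedge^3V^*,\quad\fg_3=\C^2\otimes V^*,\quad\fg_4=V.$$
Take $x_i=\varepsilon_1\otimes l_i+\varepsilon_2\otimes l_i'$, with four independent linear forms. They map $\fg_1$ onto $\fg_4^{\oplus2}$. Indeed, if $f_1,f_2\in V^*$ satisfy $\sum f_i\wedge l_i=\sum f_i\wedge l_i'=0$, then they lie in $\langle l_1,l_2\rangle\cap\langle l_1',l_2'\rangle=0$.

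The kernel contains $\varepsilon_2\otimes\wedge^2\langle l_1,l_2\rangle^\perp$ and $\varepsilon_1\otimes\wedge^2\langle l'_1,l'_2\rangle^\perp$. So it suffices that, for $V'\subset V$ of dimension $5$, contraction with a general $e$ maps $\wedge^2V'$ onto $V^*$. If $V'$ is spanned by the first five vectors of a basis with dual basis $(t_i)$, this holds for the exterior form $t_1t_2t_3+t_1t_4t_5+t_6t_2t_4+t_7t_3t_5$.
\end{proo}

In the last two cases we use Lemma \ref{five} with a general $e\in\fg_2$. Its centraliser in $\fg_0$ will be semi-simple, hence orthogonal to $\lambda$. Thus $\lambda\in[e,\fg_{-2}]$, and $(e,\lambda)$ is part of an $\mathfrak{sl}_2$-triple. In particular $e:\fg_j\to\fg_{j+2}$ is onto for $j\geq-1$. We set $Z=\ker e\cap\fg_1$. The condition $e\fn_1=\fg_3$ then means that the subspace $\fn_1^\perp$ of $\fg_{-1}$ injects in $Z^*$.

\begin{prop}
The degree $23$ occurs for $E_8/P_4$.
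\end{prop}

\begin{proo}
We replace $P_4$ by its conjugate whose nilradical consists of the roots which are positive on
$$\mu=s_5s_4\cw4=\cw2+\cw3-\cw5+\cw6.$$
We take $\lambda=\cw5$, which has degree $(\lambda,\mu)=23$ and satisfies $\fg_{\geq2}\subset\fn$. With $V=\C^5$ and $U=\C^4$, the spaces $\fg_1,\dots,\fg_5$ are
$$\wedge^2V\otimes U,\quad V^*\otimes\wedge^2U,\quad V\otimes U^*,\quad\wedge^3V,\quad U.$$
The element $e$ identifies $V$ with the primitive part of $\wedge^2U$ for a symplectic form on $U$, and its centraliser in $\fg_0$ is $\mathfrak{sp}(U)$. As $\mathfrak{sp}(U)$-modules, $U$ and $V$ are self-dual, $\wedge^2V=S^2U$, and $\fg_{\pm1}=S^2U\otimes U=S^3U\oplus(V\otimes U)$. So $Z^*=S^3U$, and the restriction $\fg_{-1}\to Z^*$ is the multiplication of polynomials.

The eigenvalues of $\mu$ define a flag of dimensions $(1,3)$ in $V^*\simeq V$ and a line $\C s$ in $U^*\simeq U$. Their stabiliser in $\fg_0$ is $\fn_0^\perp$. As $e$ is general, there is an orthogonal decomposition $V=\C z\oplus Y\oplus Y'$ for which the flag is $\C z\subset\C z\oplus Y$, and $s$ is general. In $\fg_{-1}$ we have
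$$\fn_{-1}=(z\wedge Y)\otimes s,\qquad\fn_1^\perp=(z\wedge Y)\otimes U\ \oplus\ (z\wedge Y'\oplus\wedge^2Y)\otimes s.$$

In a suitable basis $(w_i)$ of $U$ of weight vectors for $SO(Y)\times SO(Y')$, we have
$$z\wedge Y=\langle w_1w_2,w_3w_4\rangle,\quad z\wedge Y'=\langle w_1w_3,w_2w_4\rangle,\quad\wedge^2Y=\langle w_1w_4+w_2w_3\rangle,$$
and the symplectic form pairs $w_1$ with $w_4$ and $w_2$ with $w_3$. The general linear form $s$ is not a zero divisor in $R=\C[w_1,\dots,w_4]/(w_1w_2,w_3w_4)$. Hence $\fn_1^\perp$, which has dimension $11$, injects in $S^3U$. Thus $e\fn_1=\fg_3$, and $K^*$ is a $9$-dimensional quotient of $R_3$.

We claim that $C_4=0$. The module $e^2\fg_{-4}\simeq\mathfrak{sp}(U)$ lies in $\mathfrak{so}(V)\oplus\mathfrak{sp}(U)\subset\fg_0$ and is orthogonal to the diagonal, which is the centraliser of $e$. So it projects isomorphically to both factors. An element of $e^2\fg_{-4}\cap\fn_0^\perp$ preserves the flag, so it comes from $\mathfrak{so}(Y)\oplus\mathfrak{so}(Y')$. It also preserves the general line $\C s$, so it is zero. As $e^2$ is injective on $\fg_{-4}$, the claim follows.

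Up to a non-zero scalar, $e^3:\fg_{-1}\to\fg_5$ is the action $\mathfrak{sp}(U)\otimes U\to U$. So $e^3\fn_{-1}$ is spanned by a vector of $\langle w_1,w_2\rangle$ and a vector of $\langle w_3,w_4\rangle$, each with two non-zero coordinates. The same then holds for its orthogonal $C_5$. It follows that $R/(C_5)$ has Hilbert function $1,2,1,0$. For $0\neq\varphi\in C_5$, the ring $R/(\varphi)$ is therefore a complete intersection, with Hilbert function $1,3,4,4$.

The bracket $\fg_{-5}\otimes\fg_4\to\fg_{-1}$ is the natural isomorphism $U\otimes S^2U\to\fg_{-1}$. So the codimension of the centraliser of $A_5$ in $K$ is the dimension of the image of $A_5R_2$ in $K^*$. It is at least $9-4=5$ if $a_5=1$, and it is $9$ if $a_5=2$. The bounds (\ref{codim}) are $4$ and $6$.
\end{proo}

\begin{prop}
The degree $18$ occurs for $E_8/P_5$.
\end{prop}

\begin{proo}
Take $\lambda=\cw1+\cw7$. Under $Spin_{10}\times SL_2$, the spaces $\fg_1,\dots,\fg_5$ are
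$$(\C^{10}\otimes\C^2)\oplus S,\quad(S^*\otimes\C^2)\oplus\C,\quad S\oplus\C^2,\quad\C^{10},\quad\C^2.$$
The root $\alpha_5$ defines an isotropic plane $\Pi\subset\C^{10}$. We have
$$\fn_{-1}=0,\qquad\fn_0=\Pi\wedge\Pi^\perp\subset\mathfrak{so}_{10},\qquad\fn_1=(\Pi^\perp\otimes\C^2)\oplus S',$$
where $S'\subset S$ is the kernel of $\wedge^2\Pi$, of codimension $4$. In particular $C_5=\fg_{-5}=\C^2$.

By \cite{SK}, the generic stabiliser of $Spin_{10}\times GL_2$ in $S^*\otimes\C^2$ has type $G_2\times SL_2$. Under this group, $\C^{10}=\ImO\oplus\mathfrak{sl}_2$ and $S=\OO\otimes\C^2$, where $\OO$ denotes the complex octonions. Its Lie algebra is the centraliser of $e$ in $\fg_0$.

For $(\psi',\psi'')\in Z$, the $S$-component of the equation defining $Z$ expresses $\psi''$ as a non-zero multiple of the Clifford product of $\psi'$ with the first component of $e$. As $\dim Z=18$, the map $(\psi',\psi'')\mapsto\psi'$ therefore identifies
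$$Z=(\ImO\otimes\C^2)\oplus S^3\C^2\ \subset\ \C^{10}\otimes\C^2.$$
Up to a non-zero scalar, $\psi''$ is the projection of $\psi'$ to $\ImO\otimes\C^2\subset S$. We now fix $e$ and move $\Pi$, which amounts to the same.

The condition $e\fn_1=\fg_3$ is open, so we may check it for a special $\Pi$. Let $0,\pm\eta_1,\pm\eta_2,\pm\eta_3$ be the weights of $\ImO$, with $\sum\eta_i=0$, and let $\Pi\subset\ImO$ have weights $\eta_1,\eta_2$. For $v\in\ImO$, the condition $v\perp\Pi$ kills the coordinates of weights $-\eta_1$ and $-\eta_2$.

The condition $\wedge^2\Pi\cdot v=0$ kills the spinor coordinates of weights $\frac12(-\eta_1-\eta_2\pm\eta_3)$, that is $\eta_3$ and $0$. This last coordinate does not vanish on $\ImO$, because the weight zero line of $\ImO$ is not isotropic. So the eight equations of $\fn_1$ are independent on $\ImO\otimes\C^2\subset Z$. Thus $e\fn_1=\fg_3$ and $\dim K=10$.

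A general $\Pi$ is spanned by $o_1+i\tau_1$ and $o_2+i\tau_2$, where $(o_1,o_2,o_3=o_1o_2)$ and $(\tau_1,\tau_2,\tau_3)$ are orthonormal triples in $\ImO$ and $\mathfrak{sl}_2$. Let $H=\langle o_1,o_2,o_3\rangle^\perp\subset\ImO$, so that $\Pi^\perp=\Pi\oplus\langle o_3,\tau_3\rangle\oplus H$.

The map $e^2:\fg_0\to\fg_4$ is onto, equivariant, and kills the centraliser of $e$. Hence it vanishes on $\ImO\wedge\mathfrak{sl}_2$, and it is a non-zero multiple of the cross product on each of $\wedge^2\ImO$ and $\wedge^2\mathfrak{sl}_2$. So $e^2\fn_0$ is spanned by $H$, $o_1$, $o_2$, $\tau_1$, $\tau_2$ and one combination of $o_3$ and $\tau_3$ with non-zero coefficients. Therefore $C_4=\C\varphi_0$, with $\varphi_0=o_3+t\tau_3$ for some $t\neq0$.

An element of $K$ centralises $\varphi_0$ if and only if $\psi'\in\varphi_0^\perp\otimes\C^2$ and $\varphi_0\cdot\psi''=0$. It centralises a given line of $C_5$ if and only if $\psi'\in\C^{10}\otimes\varepsilon$, for a corresponding vector $\varepsilon\in\C^2$. Multiplication by $o_3$ has two eigenspaces of dimension $2$ in $H$, and $\tau_3$ has distinct eigenvalues in $\C^2$. So Clifford multiplication by $\varphi_0$ has rank at least $4$ on $H\otimes\C^2$, and is non-zero on $H\otimes\varepsilon$. We can now bound the centralisers.
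\begin{itemize}
\item Let $(a_4,a_5)=(1,0)$. The condition $\psi'\perp\Pi+\C\varphi_0$ defines a subspace of $Z$ of dimension $12$ containing $H\otimes\C^2$. So the centraliser has dimension at most $8$.
\item Let $(a_4,a_5)=(0,1)$. The space $Z\cap(\C^{10}\otimes\varepsilon)$ has dimension $8$, and $\psi'\perp\Pi$ cuts it down to $6$.
\item Let $(a_4,a_5)=(1,1)$. The condition $\psi'\perp\varphi_0$ cuts the previous space down to a $5$-dimensional space containing $H\otimes\varepsilon$. So the centraliser has dimension at most $4$.
\item If $a_5=2$, the centraliser is zero.
\end{itemize}
The codimensions in $K$ are at least $2$, $4$, $6$ and $10$. The bounds (\ref{codim}) are $2$, $4$, $6$ and at most $8$.
\end{proo}

This completes the proof of Theorem \ref{two}.

\subsection{Two consequences}

Theorem \ref{two} gives the exact range of validity of the bound of \cite{CP}.

\begin{coro}
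Let $X$ have Picard number one. Then $d_2(X)\leq2$ if and only if $X$ is adjoint, coadjoint, a projective space, a quadric, a Grassmannian $\G(2,n)$, $D_5/P_5$ or $E_6/P_1$.
\end{coro}

\begin{coro}
Let $X$ have Picard number one. The highest power of $q$ in $\pt*\pt$ is $d_2(X)$. This product involves more than one power of $q$ exactly when $X$ is one of
$$F_4/P_3,\quad E_6/P_3,\quad E_7/P_4,\quad E_7/P_5,\quad E_8/P_3,\quad E_8/P_4,\quad E_8/P_5,\quad E_8/P_6.$$
\end{coro}

\begin{proo}
Let $d=d_2(X)$. Since $d\geq d_X$, the map $ev_1\times ev_2:\overline M_{0,3}(X,d)\to X^2$ is onto. The coefficient of $q^d$ in $\pt*\pt$ is the push-forward by $ev_3$ of its general fibre. This class is non-zero, because $ev$ is generically finite onto its image by the proof of Proposition \ref{criterion}. It remains to compare $d_2(X)$ with $d_X$.
\end{proo}

\end{document}
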